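\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\title{Dependence Balance Bounds for Interactive Secret Key Agreement:
One Message Suffices for Binary Symmetric and Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\maketitle

\begin{abstract}
Two terminals observe correlated sources and wish to agree on a secret key.
They may talk in public for any number of rounds, but the total rate of the
discussion is limited. We bound the key rate using the dependence balance
idea of Hekstra and Willems, and evaluate the bound exactly for three source
models.

The first is the doubly symmetric binary source. We prove that, for every
correlation and every discussion rate, no interactive protocol yields more
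key than the best single message. This was conjectured by Liu, Cuff and
Verd\'u, and was known at the two ends of the range of rates.

The second is the bivariate Gaussian source with correlation $\rho$. We show
that its key capacity at total discussion rate $R$ is
$\frac12\log\frac{1-\rho^2e^{-2R}}{1-\rho^2}$ for any number of rounds.

The third is a vector Gaussian source with a degraded eavesdropper. Its
interactive key capacity is given by water-filling over the conditional
canonical correlations, and is again attained with one message.
\end{abstract}

\section{Introduction}

Maurer \cite{Maurer} and Ahlswede and Csisz\'ar \cite{AC93} showed that two
terminals observing $X^n$ and $Y^n$ can extract a secret key of rate $I(X;Y)$
if public discussion is free. When the discussion is a single message of
limited rate, the key capacity is also known \cite{AC98,CN}. It was evaluated
for Gaussian sources by Watanabe and Oohama \cite{WO10,WO11}; see also
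\cite{LCVproduct}.

Much less is known explicitly when the discussion is both rate-limited and
interactive. Tyagi \cite{Tyagi} characterized the least rate needed to reach
the full key rate $I(X;Y)$. He showed that interaction lowers this rate for
some sources, but not for the doubly symmetric binary source. Liu, Cuff and
Verd\'u \cite{LCV} characterized the whole tradeoff by an expression with one
auxiliary random variable per round. For the binary symmetric source they
proved that interaction does not improve the slope of the tradeoff at rate
zero, and they conjectured that it does not help at any rate. They reduced the
conjecture to an inequality in four real parameters, for which they gave
numerical evidence. As far as we know the conjecture has remained open, as has
the corresponding question for Gaussian sources. The area is surveyed in
\cite{STW}.

The difficulty is that the number of auxiliary random variables is unbounded.
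A similar difficulty arises for channels with feedback, where Hekstra and
Willems \cite{HW} replaced the whole past of a protocol by one auxiliary random
variable subject to a dependence balance constraint. Tandon and Ulukus
\cite{TU} showed how to evaluate such a bound for Gaussian networks: one first
extracts the structure which the constraint forces on the auxiliary variable,
and then uses that structure to rule out non-Gaussian choices. Our converse
for key agreement has a similar outline. The connection between dependence balance and secret
keys has also been developed by Gohari and Kramer \cite{GK}.

We first treat the binary symmetric source and prove the conjecture of
\cite{LCV}. The result can be read as an interactive form of Mrs.~Gerber's
lemma \cite{WZ}: among all protocols which reveal a given amount about the
source, a single message removes the most dependence.

Next we treat the Gaussian source. Here the slope at rate zero follows from
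\cite{HLPS}, and the inequality needed for protocols with two messages follows
from the work of Courtade and Jiao \cite{CJ,Courtade}. We obtain the capacity
for any number of messages.

Finally, we allow vector Gaussian observations and an eavesdropper whose
observation is a degraded version of that of one terminal. The converse for
this model reduces to the scalar one.

The two evaluations need different tools. In the binary case, the constraint
leaves a two-parameter family of posterior distributions. We prove a pointwise
inequality on this family, with a correction term of mean zero whose form was
proposed in \cite{LCV}. The new step is a power series representation which
reduces this inequality to an estimate for a function with one sign change. In
the Gaussian case the family is infinite dimensional, and we use the rotation
argument of Geng and Nair \cite{GN}. That argument was combined with dependence
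balance, for a different problem, by Sula, Gastpar and Kramer \cite{SGK}.

\section{System Model}

Let $(X_i,Y_i,Z_i)$, $i=1,\ldots,n$, be independent copies of $(X,Y,Z)$. Alice
observes $X^n$, Bob observes $Y^n$, and an eavesdropper observes $Z^n$. Unless
stated otherwise $Z$ is constant. Alice and Bob have private random variables
$M_A$ and $M_B$, and all three parties see a public random variable $\Omega$.
These variables are independent of each other and of the sources. Logarithms
are natural.

A protocol consists of discrete messages $F=(F_1,\ldots,F_r)$. For odd $k$,
$F_k$ is a function of $(X^n,M_A,\Omega,F^{k-1})$, and for even $k$ it is a
function of $(Y^n,M_B,\Omega,F^{k-1})$. The number of rounds $r$ may depend on
$n$ in any way. At the end, Alice and Bob compute keys $K_A,K_B\in\mathcal K_n$
from what they know.

A key rate $R_K$ is achievable with discussion rate $R$ if there is a sequence
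of protocols with $\log|\mathcal K_n|=nR_K+o(n)$ such that
\begin{align}
H(F)\le nR+o(n),\quad \Pr[K_A\ne K_B]\to0,\quad
H(K_A|F,\Omega,Z^n)\ge nR_K-o(n). \label{def}
\end{align}
The first condition covers both fixed-length and prefix-free variable-length
messages. The key capacity $C(R)$ is the supremum of the achievable key rates.
It is nondecreasing in $R$.

\section{The One-way Inner Bound and Known Outer Bounds}

We use the following achievability result, proved in \cite{AC98,CN} for finite
alphabets and in \cite{WO10,WO11} for jointly Gaussian variables. If
$U\to X\to(Y,Z)$ is a Markov chain, then one message from Alice gives
\begin{align}
C\big(I(U;X)-I(U;Y)\big)\ \ge\ I(U;Y)-I(U;Z). \label{oneway}
\end{align}
For binary symmetric and Gaussian sources with correlation $\rho$, the results
of \cite{Maurer,AC93,LCV,HLPS} give the outer bound
\begin{align}
C(R)\le\min\Big\{I(X;Y),\ \frac{\rho^2}{1-\rho^2}\,R\Big\}. \label{known}
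\end{align}
The bounds (\ref{oneway}) and (\ref{known}) do not meet at any rate with
$0<C(R)<I(X;Y)$.

\section{A Dependence Balance Outer Bound}

Let $I(X;Y)<\infty$. For a random variable $T$ with $I(T;X,Y)<\infty$, define
\begin{align}
\Delta(T)=I(X;Y)-I(X;Y|T),\qquad \Gamma(T)=I(T;X|Y)+I(T;Y|X).
\end{align}
Thus $\Delta$ is the dependence that $T$ uses up, and $\Gamma$ is what the two
terminals learn about each other's source from $T$. They satisfy
$\Delta+\Gamma=I(T;X,Y)$. For $0<s<1$ put
\begin{align}
L_s(T)=(1-s)\Delta(T)-s\Gamma(T)=I(T;X)+I(T;Y)-(1+s)I(T;X,Y). \label{Ls}
\end{align}
Fix any random variable $S$ jointly distributed with $(X,Y)$. No terminal
observes $S$; it plays the role of the parallel channel output of \cite{HW}.
Let $\kappa(s)$ be the supremum of $L_s(T)$ over all $T$ such that
$I(T;X,Y)<\infty$, $T\to(X,Y)\to S$ is a Markov chain, and the dependence
balance constraint
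\begin{align}
I(X;Y|S,T)\le I(X;Y|S) \label{DB}
\end{align}
holds.

\begin{Theo}\label{T1}
Let $Z$ be constant, and let $(X,Y)$ consist of $L\ge1$ independent pairs,
each with finite mutual information. Choose a variable $S$ for each pair, and
let $\kappa_1,\ldots,\kappa_L$ be the resulting functions. Then for every
$R\ge0$ and $0<s<1$,
\begin{align}
(1-s)\,C(R)\le sR+\sum_{l=1}^L\kappa_l(s). \label{outer}
\end{align}
\end{Theo}
We prove Theorem \ref{T1} in the Appendix. The number of rounds does not appear
in it. Everything that we retain about the protocol is contained in (\ref{DB}).
Without this constraint, one could choose a $T$ which makes $X$ and $Y$
conditionally independent at a small cost $\Gamma$, although no protocol can
produce such a $T$.

\section{Binary Symmetric Sources}

Let $X,Y\in\{-1,1\}$ have the distribution $P(x,y)=(1+\rho xy)/4$, where
$0<\rho<1$. Negative correlations are covered by changing the sign of $Y$.
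Define
\begin{align}
\phi(w)=\tfrac12(1+w)\log(1+w)+\tfrac12(1-w)\log(1-w).
\end{align}
Then $I(X;Y)=\phi(\rho)$ and $H(X|Y)=\phi(1)-\phi(\rho)$.

\begin{Theo}\label{T2}
For the binary symmetric source and every $0\le w\le1$,
\begin{align}
C\big(\phi(w)-\phi(\rho w)\big)=\phi(\rho w),
\end{align}
and $C(R)=I(X;Y)$ for $R\ge H(X|Y)$. One message attains $C(R)$ for every $R$.
\end{Theo}
The argument $\phi(w)-\phi(\rho w)$ increases continuously from $0$ to
$H(X|Y)$, so this determines $C(R)$ for all $R$. Theorem \ref{T2} is the
statement conjectured in \cite{LCV}. It is proved in Section \ref{SecB}.

\section{Gaussian Sources}

Let $X$ and $Y$ be jointly Gaussian with zero means, unit variances and
correlation $0<\rho<1$.

\begin{Theo}\label{T3}
For the Gaussian source and every $R\ge0$,
\begin{align}
C(R)=\frac12\log\frac{1-\rho^2e^{-2R}}{1-\rho^2}.
\end{align}
One message attains $C(R)$.
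\end{Theo}
The proof occupies Section \ref{SecG}.

\section{Vector Gaussian Sources with an Eavesdropper}

Let $X$, $Y$ and $Z$ be jointly Gaussian vectors with a nonsingular joint
covariance matrix, and suppose that $X\to Y\to Z$ is a Markov chain. Let
$\rho_1\ge\cdots\ge\rho_L>0$ be the nonzero canonical correlations of $X$ and
$Y$ given $Z$. Write $\log^+x=\max\{\log x,0\}$.

\begin{Theo}\label{T4}
For $R\ge0$, let $s\in(0,\rho_1^2]$ solve
$R=\sum_{l}\frac12\log^+(\rho_l^2/s)$. Then
\begin{align}
C(R)=\sum_{l=1}^L\frac12\log^+\frac{1-s}{1-\rho_l^2}.
\end{align}
One message from Alice attains $C(R)$.
\end{Theo}
We derive this in Section \ref{SecV}.

\section{Outline for Evaluating $\kappa(s)$}

For both scalar sources we choose $S$ so that the right side of (\ref{DB}) is
zero. In the binary case, $S$ is uniform on $\{-1,1\}$, and $X$ and $Y$ are
independent given $S$ with conditional means $\sqrt\rho\,S$. In the Gaussian
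case, $S$ is standard normal, and $X$ and $Y$ are independent given $S$ with
conditional law $\mathcal N(\sqrt\rho\,S,1-\rho)$.

Write $P$ for the law of $(X,Y)$ and $\mu_t$ for its conditional law given
$T=t$. The evaluation has three steps.
\begin{enumerate}
\item We show that (\ref{DB}) forces $d\mu_t/dP$ to be a function of $x$ times
a function of $y$.
\item We bound $L_s(T)$ over all $T$ whose posteriors have this form.
\item We check that the resulting bound meets (\ref{oneway}).
\end{enumerate}
Most of the work is in step 2. Step 1 is the same for both sources, so we give
it here. Posteriors of this form also underlie the envelope characterizations
in \cite{MI,LCV}.

\begin{Lem}\label{Lprod}
With $S$ chosen as above, let $T$ be any variable allowed in the definition of
$\kappa$. Then for almost every $t$ there are nonnegative functions $\alpha_t$
and $\beta_t$ with $d\mu_t/dP=\alpha_t(x)\beta_t(y)$.
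\end{Lem}
Indeed, $I(T;X,Y)<\infty$ implies that $d\mu_t/dP$ exists for almost every $t$.
By the Markov chain $T\to(X,Y)\to S$, the density of $(X,Y)$ given $T=t$ and
$S$ is proportional to $(d\mu_t/dP)(x,y)\,p(x|S)\,p(y|S)$. By (\ref{DB}) this
is almost surely a product density. Since $p(x|S)$ and $p(y|S)$ are everywhere
positive, the lemma follows.

We also need the usual chain rule argument for interactive problems
\cite{Kaspi,Tyagi,LCV}. It is used for Theorem \ref{T1} and again in Section
\ref{SecG}, and its proof is in the Appendix.

\begin{Lem}\label{Lchain}
Let $(X_i,Y_i)$, $i=1,\ldots,N$, be independent pairs with finite mutual
informations, and let $I(T;X^N,Y^N)<\infty$. Put
$T_i=(T,X^{i-1},Y_{i+1}^N)$. Then $L_s(T)$, computed for the pair $(X^N,Y^N)$,
is at most $\sum_iL_s(T_i)$, where $L_s(T_i)$ is computed for $(X_i,Y_i)$.
\end{Lem}

\section{Evaluation for Binary Symmetric Sources}\label{SecB}

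Fix $0<w<1$ and set
\begin{align}
s=\frac{\rho\artanh(\rho w)}{\artanh w}. \label{sw}
\end{align}
Since $\artanh$ is strictly convex on $[0,1)$ and vanishes at $0$, we have
$0<s<\rho^2$. Our aim is to prove
\begin{align}
\kappa(s)\le\phi(\rho w)-s\phi(w). \label{kB}
\end{align}

By Lemma \ref{Lprod}, each posterior has the form
\begin{align}
\mu(x,y)=\frac{(1+\rho xy)(1+ux)(1+vy)}{4(1-\theta)},\qquad \theta=-\rho uv,
\end{align}
where $u,v\in[-1,1]$ depend on $T$. Under $\mu$, the mean of $XY$ is
$\rho+(1-\rho^2)uv/(1-\theta)$. Its average over $T$ must be $\rho$, and so
\begin{align}
E\Big[\frac{\theta}{1-\theta}\Big]=0. \label{mean0}
\end{align}
Let $D$, $D_X$ and $D_Y$ be the relative entropies of $\mu$ and of its two
marginals with respect to $P$ and its marginals. By (\ref{Ls}),
\begin{align}
-L_s(T)=E\big[(1+s)D-D_X-D_Y\big]. \label{LD}
\end{align}

We now expand the expression in brackets. The even part of $(1+z)\log(1+z)$ is
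$\phi(z)$. Call its odd part $\psi(z)$. For $|z|\le1$,
\begin{align}
\phi(z)=\sum_{j\ge1}a_jz^{2j},\qquad \psi(z)=z-z\sum_{j\ge1}b_jz^{2j},
\end{align}
where $a_j=1/(2j(2j-1))$ and $b_j=1/(2j(2j+1))$. The $X$-marginal of $\mu$ is
$(1+ux)(1+\rho vx)/(2(1-\theta))$. Direct computation gives
\begin{align}
(1-\theta)D&=\phi(u)+\rho v\psi(u)+\phi(v)+\rho u\psi(v)
 -(1-\theta)\log(1-\theta),\\
(1-\theta)D_X&=\phi(u)+\rho v\psi(u)+\phi(\rho v)+u\psi(\rho v)
 -(1-\theta)\log(1-\theta),
\end{align}
and the formula for $D_Y$ is obtained by exchanging $u$ and $v$. Define
\begin{align}
\gamma_j&=\frac{s-\rho^{2j}}{\rho^2(1-s)},\\
H_\theta(p,q)&=\sum_{j\ge1}(a_j+\theta b_j)
\Big[\gamma_j(p^j+q^j)+\rho^{2j-2}p^jq^j\Big],\qquad 0\le p,q\le1.
\end{align}
Substituting the series for $\phi$ and $\psi$, and using
$(1-\theta)\log(1-\theta)=\phi(\rho uv)+\psi(\rho uv)$, we obtain
\begin{align}
(1-\theta)\big[(1+s)D-D_X-D_Y\big]
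=(1-s)\big[\rho^2H_\theta(u^2,v^2)+\theta\big]. \label{series}
\end{align}
The main step is the following pointwise inequality.

\begin{Lem}\label{Lmain}
For all $u,v\in[-1,1]$ and $\theta=-\rho uv$, we have
$H_\theta(u^2,v^2)\ge H_\theta(w^2,0)$.
\end{Lem}

Let us first see that Lemma \ref{Lmain} implies (\ref{kB}). Write
\begin{align}
H_\theta(u^2,0)=g(u)+\theta k(u),\qquad
g(u)=\sum_ja_j\gamma_ju^{2j},\quad k(u)=\sum_jb_j\gamma_ju^{2j},
\end{align}
and note that $\rho^2(1-s)g(u)=s\phi(u)-\phi(\rho u)$. Insert the lemma into
(\ref{series}), divide by $1-\theta$, and use
$1/(1-\theta)=1+\theta/(1-\theta)$. This gives
\begin{align}
(1+s)D-D_X-D_Y\ \ge\ s\phi(w)-\phi(\rho w)+c_0\,\frac{\theta}{1-\theta},
\end{align}
where $c_0=(1-s)[1+\rho^2g(w)+\rho^2k(w)]$ does not depend on $u$ or $v$.
Averaging over $T$ and using (\ref{mean0}) and (\ref{LD}) proves (\ref{kB}).

To prove Lemma \ref{Lmain}, set
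\begin{align}
c=-\gamma_1=\frac{\rho^2-s}{\rho^2(1-s)}\in(0,1),\qquad \sigma=\sqrt c .
\end{align}
Since $\phi''(x)=1/(1-x^2)$, the function $\nu=g''$ is
\begin{align}
\nu(x)=\sum_{j\ge1}\gamma_jx^{2j-2}=\frac{x^2-c}{(1-x^2)(1-\rho^2x^2)}.
\label{nu}
\end{align}
The choice (\ref{sw}) says that $g'(w)=0$. Thus $\int_0^w\nu=0$, and in
particular $\sigma<w$. We record two facts about the coefficients:
\begin{align}
\sum_{j\ge1}\gamma_jc^j=0,\qquad\qquad
\gamma_j+\rho^{2j-2}c^j\ge0\quad(j\ge1). \label{facts}
\end{align}
The first holds because $\nu(\sigma)=0$. The second is Jensen's inequality
$s+(1-s)(\rho^2c)^j\ge(s+(1-s)\rho^2c)^j=\rho^{2j}$.

We will use the following estimate, which involves only $H_\theta(\cdot,0)$ and
is proved in the Appendix.

\begin{Lem}\label{Lone}
Let $\sigma\le u\le1$ and $|\tau|\le u$. Put $\lambda=1/2$ if $\tau\ge0$, and
$\lambda=1/3$ if $\tau<0$. Then
\begin{align}
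H_{u\tau}(u^2,0)-H_{u\tau}(w^2,0)+\lambda(u^2-c)\tau^2\ge0. \label{star}
\end{align}
\end{Lem}

Exchanging $u$ and $v$, or changing both signs, does not affect Lemma
\ref{Lmain}. We may therefore assume that $u\ge|v|$. There are two cases.

Case 1. Suppose $u\ge\sigma$. Put $\tau=-\rho v$, so that $\theta=u\tau$ and
$|\tau|\le|v|\le u$. We have
\begin{align}
H_\theta(u^2,v^2)-H_\theta(u^2,0)
=\sum_{j\ge1}(a_j+\theta b_j)\big(\gamma_j+\rho^{2j-2}u^{2j}\big)v^{2j}.
\end{align}
Every term is nonnegative, by (\ref{facts}) and $a_j>b_j$. The first term is
$(\frac12+\frac\theta6)(u^2-c)v^2\ge\lambda(u^2-c)\tau^2$. Lemma \ref{Lone} now
gives the claim.

Case 2. Suppose $u<\sigma$. Put $p=u^2/c$ and $q=v^2/c$, which lie in $[0,1]$.
For each $j$,
\begin{align}
&\gamma_j(u^{2j}+v^{2j}-c^j)+\rho^{2j-2}u^{2j}v^{2j}\nonumber\\
&\qquad=-\gamma_jc^j(1-p^j)(1-q^j)
 +c^j\big(\gamma_j+\rho^{2j-2}c^j\big)p^jq^j .
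\end{align}
The last term is nonnegative by (\ref{facts}). Hence
\begin{align}
H_\theta(u^2,v^2)-H_\theta(c,0)\ge-\sum_{j\ge1}\gamma_jc^jd_j,\qquad
d_j=j^2(a_j+\theta b_j)\,\frac{1-p^j}{j}\,\frac{1-q^j}{j}. \label{dj}
\end{align}
The sequences
\begin{align}
j^2(a_j+b_j)=\frac{2j^2}{4j^2-1},\qquad j^2(a_j-b_j)=\frac{j}{4j^2-1}
\end{align}
are positive and decreasing, and $j^2(a_j+\theta b_j)$ is a convex combination
of them. The other two factors of $d_j$ are nonnegative and nonincreasing in
$j$. Thus $d_j$ is nonincreasing.

The sequence $\gamma_j$ increases from $-c$ to a positive limit. Let $j_0$ be
the last index with $\gamma_j<0$. By (\ref{facts}), the right side of
(\ref{dj}) equals $-\sum_j\gamma_jc^j(d_j-d_{j_0})$, in which every term is
nonnegative. Therefore $H_\theta(u^2,v^2)\ge H_\theta(c,0)$. Finally,
$|\theta|\le c$, so we may apply Lemma \ref{Lone} with $\sigma$ in place of $u$
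and with $\tau=\theta/\sigma$. It gives $H_\theta(c,0)\ge H_\theta(w^2,0)$.
This proves Lemma \ref{Lmain}.

We can now finish the proof of Theorem \ref{T2}. For
$R=\phi(w)-\phi(\rho w)$, Theorem \ref{T1} and (\ref{kB}) give
\begin{align}
(1-s)C(R)\le s\phi(w)-s\phi(\rho w)+\phi(\rho w)-s\phi(w)=(1-s)\phi(\rho w).
\end{align}
For the reverse inequality, let $U$ in (\ref{oneway}) be the output of a binary
symmetric channel with input $X$ and $E[UX]=w$. Then $I(U;X)=\phi(w)$ and
$I(U;Y)=\phi(\rho w)$. The case $w=0$ follows by monotonicity of $C$. For
$R\ge H(X|Y)$, take $U=X$ and use $C(R)\le I(X;Y)$.

The two ends of the curve recover the earlier results.
\begin{enumerate}
\item As $w\to0$, the ratio $C(R)/R$ tends to $\rho^2/(1-\rho^2)$, as in
\cite{LCV}.
\item The value $I(X;Y)$ is first reached at $w=1$, where $R=H(X|Y)$, as in
\cite{Tyagi}.
\end{enumerate}
For an intermediate example, take $\rho=w=0.78$. Then $R\approx0.21$ bits and
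$C(R)\approx0.29$ bits, whereas (\ref{known}) gives about $0.33$ bits.

\section{Evaluation for Gaussian Sources}\label{SecG}

Let $d(s\|a)=s\log\frac sa+(1-s)\log\frac{1-s}{1-a}$. We will prove that, for
$0<s<1$,
\begin{align}
\kappa(s)\le\tfrac12\,d(s\|\rho^2). \label{kG}
\end{align}

Put $J=\rho/(1-\rho^2)$. The density of $P$ is $e^{Jxy}$ times a function of
$x$ times a function of $y$. Let $\mathcal R$ be the set of probability
measures on $\mathbb R^2$ of the form $e^{Jxy}\alpha(dx)\beta(dy)$, with
$\alpha$ and $\beta$ locally finite. Call $T$ \emph{admissible} if
$\mu_T\in\mathcal R$ almost surely. By Lemma \ref{Lprod}, it suffices to bound
$L_s(T)$ for admissible $T$ with $I(T;X,Y)<\infty$. We may replace $T$ by
$\mu_T$, since this changes none of the mutual informations involved.

We begin by smoothing the problem. Fix $\bar\rho\in(\rho,1)$ and $\delta>0$.
Let
\begin{align}
X\to\bar X\to\bar Y\to Y \label{chain}
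\end{align}
be a Markov chain of jointly Gaussian standard normal variables, whose
successive correlations are $\sqrt{\rho/\bar\rho}$, $\bar\rho$ and
$\sqrt{\rho/\bar\rho}$. Let $\hat X$ and $\hat Y$ be $\bar X$ and $\bar Y$ plus
independent standard normal noises. These four new variables are generated from
$(X,Y)$ independently of $T$. Let $\bar L_s(T)$ be the functional (\ref{Ls})
for the pair $(\bar X,\bar Y)$, and define
\begin{align}
\Phi(T)=\bar L_s(T)+\delta\big[I(T;\hat X)+I(T;\hat Y)\big].
\end{align}
Each mutual information in $\Phi$ is bounded uniformly in $T$, because
$(\bar X,\bar Y)$ has a nondegenerate Gaussian law given $(X,Y)$.

\begin{Lem}\label{Lexist}
The functional $\Phi$ attains its supremum $\Phi^*$ over admissible $T$.
\end{Lem}
This is shown in the Appendix.

We next show that a maximizer has Gaussian posteriors. Take two independent
copies of a maximizer, together with all the associated variables, and let $T$
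now denote the pair of auxiliary variables. For each of the six Gaussian
variables $W$, with copy $W'$, put
\begin{align}
W_1=(W+W')/\sqrt2,\qquad W_2=(W-W')/\sqrt2 .
\end{align}
The sextuples with index $1$ and index $2$ are independent, and each has the
original joint law. Given $(X_1,Y_1,X_2,Y_2)$, the remaining eight variables
are independent of $T$. Define
\begin{align}
T_1=(T,\bar Y_2),\qquad T_2=(T,\bar X_1).
\end{align}

We claim that $T_2$ is admissible for $(X_2,Y_2)$. Since
$xy+x'y'=x_1y_1+x_2y_2$, the conditional law of the four source variables given
$T$ has the form
\begin{align}
e^{Jx_1y_1+Jx_2y_2}\,\alpha(dx_1,dx_2)\,\beta(dy_1,dy_2). \label{two}
\end{align}
By (\ref{chain}), the likelihood of $\bar X_1=\bar x$ is
\begin{align}
p(\bar x|x_1,y_1)=\frac{p(\bar x)\,p(x_1|\bar x)\,p(y_1|\bar x)}{p(x_1,y_1)} .
\end{align}
This is $e^{-Jx_1y_1}$ times a function of $x_1$ times a function of $y_1$.
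Multiplying (\ref{two}) by it cancels the coupling between $x_1$ and $y_1$.
Integrating out these two variables then leaves a measure in $\mathcal R$, up
to normalization. This proves the claim. In the same way, $T_1$ is admissible
for $(X_1,Y_1)$.

The functional $\Phi(T)$, computed for the two copies together, equals
$2\Phi^*$, and the rotation does not change it. Lemma \ref{Lchain} applied to
the pairs $(\bar X_i,\bar Y_i)$ gives
$\bar L_s(T)\le\bar L_s(T_1)+\bar L_s(T_2)$. For the remaining terms, we use
$I(T;\hat X_1)\le I(T_1;\hat X_1)$ and
\begin{align}
I(T_2;\hat X_2)=I(T,\bar X_1,\hat X_1;\hat X_2)
=I(T;\hat X_2|\hat X_1)+I(\bar X_1;\hat X_2|T,\hat X_1).
\end{align}
The same relations hold for $\hat Y$, with the two indices exchanged. Adding
them,
\begin{align}
2\Phi^*\le\Phi(T_1)+\Phi(T_2)
-\delta\big[I(\bar X_1;\hat X_2|T,\hat X_1)
+I(\bar Y_2;\hat Y_1|T,\hat Y_2)\big].
\end{align}
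Since $\Phi(T_1)$ and $\Phi(T_2)$ are at most $\Phi^*$, both terms in brackets
vanish.

Fix a value of $T$ outside a null set. The conditional law of $\hat X_2$ given
$(\bar X_1,\hat X_1)$ then depends on $\hat X_1$ alone. It also depends on
$\bar X_1$ alone, because $\hat X_1-\bar X_1$ is independent noise. The pair
$(\bar X_1,\hat X_1)$ has a positive density on $\mathbb R^2$, so this
conditional law is constant. Thus $\hat X_1$ and $\hat X_2$ are independent
given $T$.

The Kac--Bernstein theorem \cite{Feller} states that two independent random
variables whose sum and difference are independent are both Gaussian. Hence
$\hat X$ is conditionally Gaussian given the original maximizer. Dividing
characteristic functions shows that $\bar X$ is too. The same argument applies
to $\bar Y$.

Now let $f$ be the posterior density of $(\bar X,\bar Y)$ for one value of the
maximizer, and put $\bar J=\bar\rho/(1-\bar\rho^2)$. By (\ref{chain}),
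\begin{align}
f(\bar x,\bar y)=p(\bar x,\bar y)\int
\frac{p(x|\bar x)\,p(y|\bar y)}{p(x,y)}\,\mu(dx,dy),\qquad \mu\in\mathcal R.
\end{align}
So $f$ is $e^{\bar J\bar x\bar y}$ times a function of $\bar x$ times a
function of $\bar y$. Its marginals are Gaussian, with standard deviations
$\sigma_1,\sigma_2>0$, say. Let $f_G$ be the bivariate Gaussian density with
the same marginals and with correlation $r\in(0,1)$ determined by
\begin{align}
\frac{r}{(1-r^2)\sigma_1\sigma_2}=\bar J. \label{r}
\end{align}
Then $\log(f/f_G)$ is a function of $\bar x$ plus a function of $\bar y$. Both
functions grow at most quadratically, because $f$ is the convolution of a
probability measure with a nondegenerate Gaussian density. Since the marginals
agree, $\log(f/f_G)$ has the same mean under $f$ and under $f_G$. That is,
$D(f\|f_G)+D(f_G\|f)=0$, and so $f=f_G$.

By (\ref{r}), the covariance matrix of $f$ has determinant
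$r^2/(\bar J^2(1-r^2))$. For the pair $(\bar X,\bar Y)$ we therefore have
\begin{align}
\Delta=E\Big[\frac12\log\frac{1-r^2}{1-\bar\rho^2}\Big],\qquad
\Gamma=E\Big[\frac12\log\frac{\bar\rho^2}{r^2}\Big]. \label{DG}
\end{align}
The function $(1-s)\log(1-r^2)+s\log r^2$ is largest at $r^2=s$. Also,
$I(T;\hat X)$ and $I(T;\hat Y)$ are each at most $\frac12\log2$. Hence
$\Phi^*\le\frac12d(s\|\bar\rho^2)+\delta\log2$. Letting $\delta\to0$ gives
\begin{align}
\bar L_s(T)\le\tfrac12\,d(s\|\bar\rho^2)\qquad\text{for every admissible }T.
\end{align}

It remains to remove the smoothing. As $\bar\rho\downarrow\rho$, the pair
$(\bar X,\bar Y)$ converges in probability to $(X,Y)$. Lower semicontinuity of
mutual information gives $I(T;X)\le\liminf I(T;\bar X)$, and likewise for $Y$.
Data processing gives $I(T;\bar X,\bar Y)\le I(T;X,Y)$. Thus
$L_s(T)\le\liminf\bar L_s(T)$, which proves (\ref{kG}).

To prove Theorem \ref{T3}, take $s=\rho^2e^{-2R}$. Theorem \ref{T1} and
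(\ref{kG}) give
\begin{align}
(1-s)C(R)\le sR+\frac s2\log\frac s{\rho^2}
+\frac{1-s}2\log\frac{1-s}{1-\rho^2}
=\frac{1-s}2\log\frac{1-s}{1-\rho^2}.
\end{align}
For $R>0$, let $U$ in (\ref{oneway}) be $X$ plus independent Gaussian noise of
variance $(1-\rho^2)/(e^{2R}-1)$. Then
\begin{align}
I(U;X|Y)=R,\qquad I(U;Y)=\frac12\log\frac{1-\rho^2e^{-2R}}{1-\rho^2},
\label{achG}
\end{align}
so the two bounds agree.

\section{Evaluation for Vector Gaussian Sources}\label{SecV}

Let $\tilde X=X-E[X|Z]$ and $\tilde Y=Y-E[Y|Z]$. These residuals are
independent of $Z$. Any protocol for $(X,Y,Z)$ is a protocol for the source
$(\tilde X,\tilde Y)$, with $Z^n$ included in the public variable $\Omega$.
Under this identification the conditions (\ref{def}) are unchanged.

Invertible linear maps at the two terminals turn $(\tilde X,\tilde Y)$ into
independent standard pairs $(\tilde X_l,\tilde Y_l)$ with correlations
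$\rho_l$, together with independent coordinates. The latter can be included in
$M_A$ and $M_B$. Theorem \ref{T1} therefore applies.

If $\rho_l^2>s$, we bound $\kappa_l(s)$ by (\ref{kG}). If $\rho_l^2\le s$, then
$\kappa_l(s)\le\kappa_l(\rho_l^2)\le0$, since $L_s(T)$ is nonincreasing in $s$.
With $s$ as in Theorem \ref{T4},
\begin{align}
(1-s)C(R)\le\sum_{l:\,\rho_l^2>s}
\Big[\frac s2\log\frac{\rho_l^2}s+\frac12d(s\|\rho_l^2)\Big]
=(1-s)\sum_{l:\,\rho_l^2>s}\frac12\log\frac{1-s}{1-\rho_l^2}.
\end{align}

For achievability, write $\tilde X_l=\xi_l^{\mathsf T}\tilde X$. For each $l$
with $\rho_l^2>s$, let $U_l=\xi_l^{\mathsf T}X+N_l$. Here the $N_l$ are
independent Gaussian noises, chosen as in (\ref{achG}) for correlation $\rho_l$
and rate $\frac12\log(\rho_l^2/s)$. Let $U$ be the vector of the $U_l$. The
Markov chain $U\to X\to Y\to Z$ gives
\begin{align}
I(U;X)-I(U;Y)=I(U;X|Y,Z),\qquad I(U;Y)-I(U;Z)=I(U;Y|Z).
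\end{align}
Given $Z$, the variable $U_l$ is equivalent to $\tilde X_l+N_l$. Both right
sides thus split into sums over $l$, whose terms are given by (\ref{achG}). Now
(\ref{oneway}) completes the proof of Theorem \ref{T4}.

\subsection{Remarks}

We note three further consequences for the two scalar sources. In the last two,
$\Omega$ is constant.

\emph{Separate rate constraints.} Suppose Alice may speak at rate $R_A$ and Bob
at rate $R_B$, and put $R=R_A+R_B>0$. Alice can use the one-message scheme of
rate $R$ on a fraction $R_A/R$ of the samples, and Bob can use it on the rest.
The key capacity is therefore $C(R_A+R_B)$.

\emph{Common randomness.} The proof of Theorem \ref{T1} bounds $H(K_A|F)$
without using secrecy. Since $H(K_A)\le H(F)+H(K_A|F)$, no interactive protocol
generates common randomness at a rate above $R+C(R)$. This is the rate obtained
with one message \cite{AC98}.

\emph{Testing against independence.} Let Bob test the true law $P$ against the
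law $Q$ under which the sources are independent with the same marginals
\cite{AC86,XK}. Assume $H(F)\le nR$ under $P$. Put $A=(X^n,M_A)$ and
$B=(Y^n,M_B)$. Under $Q$, they remain independent given $F$, by
(\ref{balance}) below. The chain rule then gives
\begin{align}
nI(X;Y)=D(P_{ABF}\|Q_{ABF})\ge D(P_{BF}\|Q_{BF})+I(X^n;Y^n|F).
\end{align}
By (\ref{nletter}) below, $D(P_{BF}\|Q_{BF})\le n(sR+\kappa(s))$. Hence, when
the error of the first kind vanishes, the exponent of the error of the second
kind is at most $sR+\kappa(s)$ for every $s$. This yields $\phi(\rho w)$ at
$R=\phi(w)$ in the binary case, and $-\frac12\log(1-\rho^2+\rho^2e^{-2R})$ in
the Gaussian case. These are the one-message exponents $I(U;Y)$ at
$R=I(U;X)$, for the test channels used above.

\section{Conclusions}

We determined the secret key capacity with rate-limited interactive discussion
for binary symmetric sources, for Gaussian sources, and for vector Gaussian
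sources with a degraded eavesdropper. In each case one message is optimal at
every rate. The binary result proves the conjecture of Liu, Cuff and Verd\'u.

The converse keeps a single feature of an interactive protocol, namely that it
cannot create dependence between the terminals, even given a hidden variable.
For these sources that constraint is enough to identify the optimum. The
conclusion does not extend to all sources, since interaction is known to help
for some \cite{Tyagi}. We have not determined the capacity for nonsymmetric
binary sources, or for Gaussian sources with a nondegraded eavesdropper.

\section{Appendix}

\subsection{Proof of Theorem \ref{T1}}

We use the following form of dependence balance \cite{HW,AC93}. Let
$G=(G_1,G_2,\ldots)$ be a finite sequence of discrete messages. Suppose each
$G_k$ is a function of $(A,W,G^{k-1})$ or a function of $(B,W,G^{k-1})$. Then
\begin{align}
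I(A;B|W,G)\le I(A;B|W). \label{balance}
\end{align}
Indeed, in the first case
$I(A;B|W,G^{k-1})=I(A,G_k;B|W,G^{k-1})\ge I(A;B|W,G^k)$, and the second case is
symmetric.

Relabel the $N=nL$ independent source pairs as $(X_i,Y_i)$, $i=1,\ldots,N$. Let
$G$ be the transcript of any protocol, with $H(G)<\infty$, and put
$T=(G,\Omega)$. We first show that
\begin{align}
L_s(T)\le n\sum_{l=1}^L\kappa_l(s), \label{nletter}
\end{align}
where the left side is computed for $(X^N,Y^N)$. By Lemma \ref{Lchain}, it
suffices to check that each $T_i$ is allowed in the definition of $\kappa$ for
the pair $(X_i,Y_i)$.

We have $I(T_i;X_i,Y_i)\le H(G)<\infty$. Generate $S_i$ from $(X_i,Y_i)$,
independently of everything else. Then $T_i\to(X_i,Y_i)\to S_i$ is a Markov
chain. Put $V=(\Omega,X^{i-1},Y_{i+1}^N)$, and apply (\ref{balance}) with
\begin{align}
W=(V,S_i),\qquad A=(X_i,X_{i+1}^N,M_A),\qquad B=(Y_i,Y^{i-1},M_B).
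\end{align}
Given $V$, the three blocks $(X_i,Y_i,S_i)$, $(X_{i+1}^N,M_A)$ and
$(Y^{i-1},M_B)$ are independent, and the first is independent of $V$. Therefore
\begin{align}
I(X_i;Y_i|S_i,T_i)\le I(A;B|W,G)\le I(A;B|W)=I(X_i;Y_i|S_i).
\end{align}
This is (\ref{DB}), and (\ref{nletter}) follows.

Now consider a protocol satisfying (\ref{def}). Let $G=(F,K_A)$, regarding the
key as one more message from Alice. Put $A=(X^N,M_A)$ and $B=(Y^N,M_B)$. For
the rest of the proof, all information quantities are conditioned on $\Omega$.
Since $G$ is a function of $(A,B)$,
\begin{align}
I(A;B)-I(A;B|G)=H(G)-H(G|A)-H(G|B). \label{ident}
\end{align}
The same identity for $F$, together with (\ref{balance}), gives
$H(F|A)+H(F|B)\le H(F)$. Moreover, $H(G|A)=H(F|A)$, and Fano's inequality gives
$H(G|B)\le H(F|B)+o(n)$. Hence
\begin{align}
H(G|A)+H(G|B)\le H(F)+o(n). \label{HH}
\end{align}
Since $I(A;B)=I(X^N;Y^N)$ and $I(A;B|G)\ge I(X^N;Y^N|G)$, (\ref{ident}) and
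(\ref{HH}) show that
\begin{align}
\Delta(T)\ge H(G)-H(F)-o(n)=H(K_A|F)-o(n)\ge nR_K-o(n).
\end{align}
Also, $I(G;X^N|Y^N)\le I(G;X^N|B)\le H(G|B)$, because $M_B$ is independent of
the sources. Likewise $I(G;Y^N|X^N)\le H(G|A)$. By (\ref{HH}),
$\Gamma(T)\le nR+o(n)$. Substituting the two bounds into (\ref{nletter}) and
dividing by $n$ gives (\ref{outer}).

\subsection{Proof of Lemma \ref{Lchain}}

By the chain rule,
\begin{align}
I(X^N;Y^N|T)=\sum_iI(X_i;Y^N|T,X^{i-1})\ge\sum_iI(X_i;Y_i|T_i).
\end{align}
Since $I(X^N;Y^N)=\sum_iI(X_i;Y_i)$, this gives
$\Delta(T)\le\sum_i\Delta(T_i)$. Independence of the pairs gives
\begin{align}
I(T;X^N|Y^N)=\sum_iI(T,X^{i-1},Y^{i-1},Y_{i+1}^N;X_i|Y_i)
\ge\sum_iI(T_i;X_i|Y_i).
\end{align}
Expanding in the reverse order gives
$I(T;Y^N|X^N)\ge\sum_iI(T_i;Y_i|X_i)$. Thus
$\Gamma(T)\ge\sum_i\Gamma(T_i)$, and the lemma follows from (\ref{Ls}).

\subsection{Proof of Lemma \ref{Lone}}

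Integrating the series (\ref{nu}) term by term gives
\begin{align}
g(u)=\int_0^u(u-x)\nu(x)\,dx,\qquad
k(u)=\int_0^u\Big(1-\frac xu\Big)x\,\nu(x)\,dx .
\end{align}
Define
\begin{align}
\ell=w-\sigma,\qquad \Lambda=\int_\sigma^w\nu(x)\,dx,\qquad
m=\frac1w\int_0^wx^2\nu(x)\,dx .
\end{align}
Using $\int_0^w\nu=0$, we find that the left side of (\ref{star}) equals
\begin{align}
\Psi=\int_w^u(u-x)(1+\tau x)\nu(x)\,dx+\tau(u-w)m+\lambda(u^2-c)\tau^2 .
\label{Psi}
\end{align}

We collect some bounds on these constants. First, $wm=\int_0^w(x^2-c)\nu>0$.
Dropping the negative part of $\nu$ gives $m\le w\Lambda$. Next,
\begin{align}
wm=\int_0^w(x^2-1)\nu(x)\,dx=\int_0^w\frac{c-x^2}{1-\rho^2x^2}\,dx
\le\int_0^\sigma\frac{c-x^2}{1-x^2}\,dx\le\sigma^3 .
\end{align}
Consequently,
\begin{align}
0<m\le\Lambda,\qquad m\le\sigma^2,\qquad m^2\le\sigma^3\Lambda\le\sigma\Lambda .
\label{b1}
\end{align}
By (\ref{nu}), $\nu(x)/(x-\sigma)$ is positive and increasing on $(\sigma,1)$.
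Hence
\begin{align}
\int_\sigma^{\sigma+z\ell}\nu(x)\,dx\le z^2\Lambda\quad(0\le z\le1),\qquad
\Lambda\le\tfrac12\,\ell\,\nu(w). \label{b2}
\end{align}
Finally, $\nu(w)\le2w\ell/(1-w^2)^2$, so
$m\le w\Lambda\le w^2\ell^2/(1-w^2)^2$. As $w/(1+w)\le1/2$, this gives
\begin{align}
\ell\ge2(1-w)\sqrt m . \label{b3}
\end{align}

The integral in (\ref{Psi}) is nonnegative whether $u<w$ or $u>w$, since
$\nu\ge0$ on $[\sigma,1)$ and $|\tau x|\le1$. The last term is nonnegative as
well. So $\Psi\ge0$ whenever $\tau(u-w)\ge0$, and two cases remain.

Case 1. Let $u<w$ and $\tau>0$. Write $u=\sigma+z\ell$ with $0\le z<1$. For
$x\ge u$ we have $1+\tau x\ge1+\tau^2$. By (\ref{b2}),
\begin{align}
\int_u^w(x-u)\nu(x)\,dx=\int_u^w\!\!\int_y^w\nu(x)\,dx\,dy
\ge\ell\Lambda\int_z^1(1-\zeta^2)\,d\zeta
=\ell\Lambda\,\frac{(1-z)^2(2+z)}3 .
\end{align}
Since $\lambda=1/2$ and $u^2-c\ge2\sigma z\ell$,
\begin{align}
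\frac\Psi\ell\ \ge\ (1+\tau^2)\,\Lambda\,\frac{(1-z)^2(2+z)}3
+\sigma z\tau^2-\tau(1-z)m .
\end{align}
If $z\le1/3$, then $(1-z)(2+z)\ge14/9$. Using $1+\tau^2\ge2\tau$, the first
term is at least $\frac{28}{27}\tau(1-z)\Lambda$. This is at least
$\tau(1-z)m$, by (\ref{b1}).

If $z\ge1/3$, then $z(2+z)\ge7/9$. By the inequality of arithmetic and
geometric means, the first two terms add up to at least
\begin{align}
2\tau(1-z)\sqrt{\sigma\Lambda\,z(2+z)/3}
\ \ge\ \tau(1-z)\sqrt{\tfrac{28}{27}\,\sigma\Lambda}\ \ge\ \tau(1-z)m,
\end{align}
again by (\ref{b1}). Thus $\Psi\ge0$.

Case 2. Let $u>w$ and $\tau=-\eta<0$. Write $u=w+h$, so that $0<h\le1-w$. On
$[w,u)$ we have $1+\tau x\ge1-\eta$, and $\nu(x)\ge\nu(w)\ge2\Lambda/\ell$ by
(\ref{b2}). Since $\lambda=1/3$ and $u^2-c\ge2\sigma(h+\ell)$,
\begin{align}
\Psi\ \ge\ (1-\eta)\frac{\Lambda h^2}{\ell}
+\frac23\,\sigma(h+\ell)\eta^2-\eta hm .
\end{align}
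If $\eta\le1/2$, the first two terms add up to at least
$2\eta h\sqrt{\sigma\Lambda/3}$. This is at least $\eta hm$, by (\ref{b1}).

If $\eta\ge1/2$, we use $\ell\ge2h\sqrt m$, from (\ref{b3}), and
$\sqrt m\le\sigma\le1$. The second term is then at least
\begin{align}
\tfrac13\,\eta h\,\sqrt m\,(1+2\sqrt m)\ \ge\ \eta hm .
\end{align}
Thus $\Psi\ge0$ in this case too, and the lemma is proved.

\subsection{Proof of Lemma \ref{Lexist}}

All spaces of probability measures carry the weak topology. A probability
measure $\mu$ lies in $\mathcal R$ exactly when the locally finite measure
$\chi=e^{-Jxy}\mu$ is a product. This is equivalent to
\begin{align}
\chi(f_1\otimes g_1)\,\chi(f_2\otimes g_2)
=\chi(f_1\otimes g_2)\,\chi(f_2\otimes g_1)
\end{align}
for all continuous, compactly supported $f_1,f_2,g_1,g_2$ on $\mathbb R$. Hence
$\mathcal R$ is closed.

An admissible $T$ is described by the law $\pi$ of $\mu_T$. This is a
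probability measure on $\mathcal R$ with $\int\mu\,\pi(d\mu)=P$, and every such
$\pi$ arises in this way. The set $\mathcal M$ of these measures is nonempty
and closed. The measures $\mu$ with second moment at most $a$ form a compact
set, and by Markov's inequality this set has $\pi$-probability at least $1-2/a$
for every $\pi\in\mathcal M$. By Prokhorov's theorem, $\mathcal M$ is compact.

Let $W$ be one of $\bar X$, $\bar Y$, $(\bar X,\bar Y)$, $\hat X$ and $\hat Y$.
It is the output of a fixed Gaussian channel with input $(X,Y)$. Let $\mu_W$
and $I_\mu(X,Y;W)$ be its law and the mutual information when the input has law
$\mu$. Then
\begin{align}
I(T;W)=\int D(\mu_W\|P_W)\,\pi(d\mu),\qquad
I(X,Y;W|T)=\int I_\mu(X,Y;W)\,\pi(d\mu).
\end{align}
Both integrands are nonnegative and lower semicontinuous in $\mu$, so both
integrals are lower semicontinuous in $\pi$. Their sum is the finite constant
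$I(X,Y;W)$. Each is therefore continuous on $\mathcal M$. It follows that
$\Phi$ is continuous on a compact set, and attains its supremum.

\end{document}
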